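# Linearity defects of face rings: a short proof of the Okazaki–Yanagawa theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okazaki and Yanagawa proved that the symmetric and exterior face rings of a simplicial complex have the same linearity defect. They showed that this number, when positive, is a topological invariant of the Alexander dual, and that its largest value characterizes polygons. We give short direct proofs of these results over every field. We use no Bernstein–Gel'fand–Gel'fand (BGG) correspondence, derived categories, Ext modules, local duality or Verdier duality.

## 1. Introduction

Fix a field $K$, in which all homology is taken. Let $S=K[x_1,\dots,x_n]$ and $E=\bigwedge\langle y_1,\dots,y_n\rangle$, both graded by $\mathbb N^n$. We identify subsets of $[n]=\{1,\dots,n\}$ with squarefree degrees, and write $G^c=[n]\setminus G$.

In homogeneous bases, the differential of a graded free complex is a sum $d=d_0+d_1+\cdots$, where $d_k$ has entries of total degree $k$. If $P$ is the minimal free resolution of a module $M$, then $d_0=0$. The *linear part* [EFS] and the *linearity defect* [HI] are
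$$\operatorname{lin}P=(P,d_1),\qquad \operatorname{ld}M=\sup\{i: H_i(\operatorname{lin}P)\neq0\}.$$

Let $\Delta\subseteq2^{[n]}$ be a simplicial complex. It contains $\emptyset$, but need not contain every singleton. Let $I_\Delta\subset S$ and $J_\Delta\subset E$ be generated by the monomials of its nonfaces, and let $\Delta^\vee=\{G:G^c\notin\Delta\}$.

**Theorem** (Okazaki–Yanagawa [OY, Theorems 1.1 and 1.2]).

**(a)** $\operatorname{ld}_E(E/J_\Delta)=\operatorname{ld}_S(S/I_\Delta)$. Call this number $\operatorname{ld}\Delta$.

**(b)** $\operatorname{ld}\Delta>0$ if and only if $\Delta\ne2^T$ for all $T\subseteq[n]$. In that case $\operatorname{ld}\Delta$ depends only on $K$ and the homeomorphism type of $|\Delta^\vee|$, and not on $n$.

**(c)** $\operatorname{ld}\Delta\le\max\{1,n-2\}$. For $n\ge4$, equality holds if and only if $\Delta$ is an $n$-gon.

### Previous work

The only earlier proof of the theorem that I know is that of [OY]; the inequality in (c) goes back to [Y3]. To prove (a), Okazaki and Yanagawa express both sides through depths of Ext modules. The exterior side uses the BGG correspondence [Y3], and the symmetric side uses the theory of irreducible resolutions [Y4]. For (b), they study iterated Ext modules through local duality and its comparison with Verdier duality [Y2]. Multidegree zero, low cohomological degrees and disconnected spaces need separate arguments.

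Topological invariance was later proved for the related Lyubeznik numbers by Àlvarez Montaner and Yanagawa [AY]. Shibata and Yanagawa [SY] extended this to simplicial posets, again using Verdier duality.

The linear part over $S$ was described by Yanagawa [Y1, Theorem 4.1] and Katthän [Ka], and its first strand by Reiner and Welker [RW]. Proposition 2 below is a form of this known description. We reprove it with Zeeman's double complex [Ze], which Miller [Mi] used in Alexander dual form.

### What is new

The contribution is the proof, which has two main simplifications.

1. For (a), we compare the two resolutions without computing either. In squarefree degrees they agree up to a familiar sign change [AAH, Rö, EPY]. In all other degrees the exterior linear part is exact, because every minimal complex over $K[y]/(y^2)$ is already linear.
2. For (b), we work on the open cone over $|\Delta^\vee|$. In every multidegree, the homology of the linear part for $I_\Delta$ is a local invariant of a point of this cone. One cellular computation gives the topological formula (5), with no case distinctions.

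For (c), we keep the two main ideas of [OY], namely a subcomplex of low strands and chordless cycles. We arrange them to give the bound and both implications at once, with no reduction for missing vertices.

No result of the papers just cited is assumed. We use basic facts about free resolutions and simplicial homology, and two textbook properties of sheaf cohomology stated in Section 4.

## 2. Proof of (a)

Let $Q$ be the minimal $\mathbb N^n$-graded free resolution of the left module $E/J_\Delta$, with homogeneous bases.

**Squarefree degrees.** Let $y_W$ be the product of the $y_j$, $j\in W$, in increasing order. For $U\subseteq W$, define $y_{W/U}=\pm y_{W\setminus U}$ by $y_{W/U}\,y_U=y_W$. Then $y_{W/V}\,y_{V/U}=y_{W/U}$.

Let $B$ be the set of basis elements $e$ of $Q$ whose degree $u(e)$ is squarefree. For $e\in B$ write
$$de=\sum_{f\in B,\ u(f)\subsetneq u(e)}c_{ef}\,y_{u(e)/u(f)}\,f,\qquad c_{ef}\in K.$$
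Let $P$ be the free $S$-module on $B$, with the same degrees and with
$$de=\sum_f c_{ef}\,x^{u(e)-u(f)}f.$$

Take $a\in\mathbb N^n$ with support $W$. Then $P_a$ has basis $x^{a-u(e)}e$ and $Q_W$ has basis $y_{W/u(e)}e$, both indexed by the $e\in B$ with $u(e)\subseteq W$. Both differentials have matrix $(c_{ef})$. Both linear parts retain the entries with $|u(e)|=|u(f)|+1$. Hence
$$P_a\cong Q_W,\qquad(\operatorname{lin}P)_a\cong(\operatorname{lin}Q)_W.\tag{1}$$

So $P$ is a minimal complex with homology only in degree $0$. Moreover $P_0=S$, and $H_0(P)_a\ne0$ exactly when $W\in\Delta$. Thus $P$ is the minimal resolution of $S/I_\Delta$. By (1), it remains to show that $\operatorname{lin}Q$ is exact in nonsquarefree degrees.

**Other degrees.** Fix $j\in[n]$ and $s\ge2$. Let $E'$ be the exterior algebra on the variables other than $y_j$, with maximal ideal $\mathfrak n$. Put
$$C=\bigoplus_{a_j=s}Q_a,\qquad D=\bigoplus_{a_j=s}(\operatorname{lin}Q)_a.$$
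Since $E=E'\oplus E'y_j$, these are bounded below complexes of free $E'$-modules.

The module $E/J_\Delta$ vanishes in these degrees. So $C$ is exact, hence split exact, and $C/\mathfrak nC$ is exact. Every nonzero monomial of degree at least $2$ in $E$ involves a variable other than $y_j$. Therefore
$$D/\mathfrak nD=C/\mathfrak nC$$
as complexes. The finite filtration of $D$ by the $\mathfrak n^kD$ now has exact quotients $(\mathfrak n^k/\mathfrak n^{k+1})\otimes_KD/\mathfrak nD$. So $D$ is exact, which proves (a). ∎

## 3. The linear part over $S$

From now on write $I=I_\Delta$ and $\Gamma=\Delta^\vee$. We keep the resolution $P$, whose basis elements have squarefree degrees. The minimal resolution $P'$ of $I$ is given by $P'_i=P_{i+1}$ for $i\ge0$.

If $\Delta=2^T$, then $P$ is a Koszul complex on variables, so $\operatorname{ld}\Delta=0$. Otherwise $I$ has a minimal generator of degree at least $2$. The corresponding basis element of $P_1$ is a cycle of $\operatorname{lin}P$, and by minimality it is not a boundary. This proves the first assertion of (b). Since $H_{i+1}(\operatorname{lin}P)=H_i(\operatorname{lin}P')$ for $i\ge1$, and $H_0(\operatorname{lin}P')\neq0$, it also gives
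$$\operatorname{ld}\Delta=1+\operatorname{ld}_SI\qquad\text{whenever }\operatorname{ld}\Delta>0.\tag{2}$$

The linear part can be read off from any free resolution (compare [EFS, §3]).

**Lemma 1.** *Let $R$ be a finite $\mathbb N^n$-graded free resolution of $I$. Then $\operatorname{lin}P'$ is isomorphic to $H(R,d_0)$, with the differential induced by $d_1$.*

*Proof.* The equation $d^2=0$ gives $d_0^2=0$ and $d_0d_1=-d_1d_0$, so $d_1$ acts on $H(R,d_0)$. Splitting off unit entries gives an isomorphism $\varphi=\varphi_0+\varphi_1+\cdots$ from $R$ to $P'\oplus N$, where $N$ is a sum of complexes $S(-a)\xrightarrow{1}S(-a)$; see [Ei, Theorem 20.2]. From $d\varphi=\varphi d$ we get
$$d_0\varphi_0=\varphi_0d_0,\qquad d_1\varphi_0-\varphi_0d_1=\varphi_1d_0-d_0\varphi_1.$$
So the invertible map $\varphi_0$ induces an isomorphism on $d_0$-homology that commutes with $d_1$. For $P'\oplus N$, that homology is $\operatorname{lin}P'$. ∎

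Put $\varepsilon(j,G)=(-1)^{|\{k\in G:\,k<j\}|}$. For $G\subseteq[n]$, let $C(G)$ be the chain complex with basis $\{\sigma\in\Gamma:\sigma\supseteq G\}$, where $\sigma$ has degree $|\sigma|$ and
$$\partial\sigma=\sum_{j\in\sigma\setminus G}\varepsilon(j,\sigma)\,(\sigma\setminus j).$$
Set $h_q(G)=H_q(C(G))$. For $G\subseteq G'$, let $\pi_{G,G'}$ denote the projection $C(G)\to C(G')$, and also the map it induces on homology.

**Proposition 2.** *There is an isomorphism*
$$\operatorname{lin}P'\cong\bigoplus_{G\in\Gamma,\ q}h_q(G)\otimes S(-G^c).$$
*The summand $(G,q)$ has homological degree $q-|G|$, and the differential on it is $\sum_{j\notin G}\varepsilon(j,G)\,\pi_{G,G\cup j}\otimes x_j$.*

*Proof.* Let $R=\bigoplus_{G\in\Gamma}C(G)\otimes S(-G^c)$. Write its basis elements as $[G,\sigma]$, of homological degree $|\sigma|-|G|$. On the summand $G$ put
$$d_0=(-1)^{|G|}\partial\otimes1,\qquad d_1=\sum_{j\notin G}\varepsilon(j,G)\,\pi_{G,G\cup j}\otimes x_j.$$
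These maps square to zero and anticommute, so $d=d_0+d_1$ is a differential. The map
$$R_0\to I,\qquad [G,G]\mapsto(-1)^{|G|(|G|+1)/2}x^{G^c},$$
kills each $d[G,G\cup j]$. By Lemma 1, it suffices to show that $R$ resolves $I$.

Fix $a\in\mathbb N^n$ and let $F=(\operatorname{supp}a)^c$. Then $R_a$ has a basis indexed by the pairs $F\subseteq G\subseteq\sigma\in\Gamma$. If $F\notin\Gamma$, both $R_a$ and $I_a$ vanish.

If $F\in\Gamma$, filter $R_a$ by $|\sigma|$. The associated graded complex has differential $d_1$ and splits according to $\sigma$. For $\sigma\ne F$, choose $k\in\sigma\setminus F$. The summand for $\sigma$ is the mapping cone of the isomorphism $[G,\sigma]\mapsto\pm[G\cup k,\sigma]$, where $k\notin G$, so it is exact. Only $[F,F]$ remains, and it maps to a basis of $I_a$. ∎

For $F\in\Gamma$, define a cochain complex $L_q(F)$ by
$$L_q^p(F)=\bigoplus_{F\subseteq G\in\Gamma,\ |G|=p}h_q(G),$$
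with differential $\sum_{j\notin G}\varepsilon(j,G)\pi_{G,G\cup j}$ on $h_q(G)$. Taking multigraded components in Proposition 2 gives, for $I\neq0$,
$$\operatorname{ld}_SI=\max\{q-p: H^p(L_q(F))\ne0\text{ for some }F\in\Gamma\}.\tag{3}$$

## 4. Proof of (b)

We use the following properties of compactly supported sheaf cohomology on locally compact Hausdorff spaces; see [Iv, Chapter III].

* **(H1)** For $U$ open in $V$ there is a long exact sequence
$$\cdots\to H^k_c(U;\mathcal F)\to H^k_c(V;\mathcal F)\to H^k_c(V\setminus U;\mathcal F)\to\cdots,$$
natural in $\mathcal F$ and under open inclusions.
* **(H2)** For constant coefficients $M$, the group $H^k_c(\mathbb R^p;M)$ is $M$ if $k=p$ and zero otherwise. The inclusion of a nonempty open convex subset induces an isomorphism.

They yield the usual cellular computation (compare [Cu]). Let $O$ be an open union of open simplices in a finite simplicial complex $Y$, and let $\mathcal F$ be constant on each of these simplices. Filter $O$ by skeleta. By (H2), the $p$-th layer has cohomology only in degree $p$. So by (H1), $H_c^*(O;\mathcal F)$ is the cohomology of the *cellular complex*
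$$\bigoplus_{c\subseteq O,\ \dim c=p}H^p_c(c;\mathcal F),$$
whose differentials are the connecting maps. This complex is functorial in $\mathcal F$. For a constant sheaf it is the simplicial cochain complex of $(Y,Y\setminus O)$.

**A local invariant.** For a locally compact Hausdorff space $Y$, let $\mathcal H_q$ be the sheaf associated with $V\mapsto H_q(Y,Y\setminus V)$. Singular chains have compact support, so its stalk at $z$ is $H_q(Y,Y\setminus z)$. Define
$$Z^p_q(Y,z)=\varprojlim_{V\ni z}H^p_c(V;\mathcal H_q),$$
where $V$ runs over the open neighbourhoods of $z$ and the maps are extension by zero. This is a local version of the groups considered by Zeeman [Ze]. Its definition uses only the topology of $(Y,z)$.

Now let $X=|\Gamma|$, and let $Y$ be the cone over $X$ with apex $o$. (If $\Gamma=\{\emptyset\}$, then $Y=\{o\}$.) Orient simplices by the order of $[n]$, with $o$ last. For $G\in\Gamma$, let $c_G$ be the open simplex with vertex set $G\cup\{o\}$. It has dimension $|G|$, and these simplices partition the open cone $Y\setminus X$.

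**Proposition 3.** *If $F\in\Gamma$ and $z\in c_F$, then $H^p(L_q(F))\cong Z^p_q(Y,z)$.*

*Proof.* Let $O_G=\bigcup_{\sigma\supseteq G}c_\sigma$ be the open star of $c_G$. The simplicial chain complex of $(Y,Y\setminus O_G)$ is exactly $C(G)$. So $h_q(G)=H_q(Y,Y\setminus O_G)$, and the maps $\pi$ are induced by inclusions of pairs. Taking germs gives a map
$$\alpha_G:\underline{h_q(G)}\longrightarrow\mathcal H_q|_{O_G}$$
from the constant sheaf on $O_G$.

For $w\in c_G$, radial projection from $w$ deformation retracts $Y\setminus w$ onto $Y\setminus O_G$. Hence $\alpha_G$ is an isomorphism over $c_G$. Thus $\mathcal H_q$ is constant on $c_G$ with value $h_q(G)$. Under these identifications, $\alpha_G$ equals $\pi_{G,G'}$ over $c_{G'}$ for $G'\supseteq G$.

The cellular complex of $\mathcal H_q$ on $O_F$ therefore has terms $L^p_q(F)$. To find its differential on $h_q(G)$, extend the source of $\alpha_G$ by zero to $O_F$. In the cellular complex of the source, the coefficient from $c_G$ to $c_{G\cup j}$ is the incidence number $\varepsilon(j,G)$. By functoriality, the corresponding map for $\mathcal H_q$ is $\varepsilon(j,G)\pi_{G,G\cup j}$. Hence
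$$H^p(L_q(F))\cong H^p_c(O_F;\mathcal H_q).\tag{4}$$

Finally, the shrunken stars $V_t=z+t(O_F-z)$, $0<t\le1$, form a basis of open neighbourhoods of $z$. Each meets every $c_G\subseteq O_F$ in a nonempty open convex subset of $c_G$. By (H1), (H2) and the five lemma, applied to successive skeleta, the map
$$H^p_c(V_t;\mathcal H_q)\to H^p_c(O_F;\mathcal H_q)$$
is an isomorphism. So the inverse limit equals the group in (4). ∎

Combining (2), (3) and Proposition 3, we obtain, whenever $\operatorname{ld}\Delta>0$,
$$\boxed{\ \operatorname{ld}\Delta=1+\max\{q-p: Z^p_q(Y,z)\ne0\text{ for some }z\in Y\setminus X\}.\ }\tag{5}$$
A homeomorphism $X\to X'$ extends to a homeomorphism $(Y,X)\to(Y',X')$ of cones. So the right side depends only on $K$ and the space $X=|\Delta^\vee|$. This proves (b). ∎

**Dependence on the field.** As noted in [OY], the characteristic matters. Let $X=\mathbb{RP}^2$. Then $h_q(\emptyset)=\tilde H_{q-1}(X)$, while $h_q(G)=0$ for $G\ne\emptyset$ and $q\ne3$. In characteristic $2$ we get $H^0(L_2(\emptyset))\neq0$, so $\operatorname{ld}\Delta\ge3$. In other characteristics only $q=3$ occurs in Proposition 2, so $P'$ is linear and $\operatorname{ld}\Delta=1$.

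## 5. Proof of (c)

Say that a basis element of $P_k$ of total degree $k+l$ has *level* $l$. Its degree is squarefree, so $0\le l\le n-k$. The differential never raises the level, and $d_1$ is the part that preserves it. So the basis elements of level at most $l$ span a subcomplex $P^{\le l}$, and
$$\operatorname{lin}P=\bigoplus_{l\ge0}P^{\le l}/P^{\le l-1}.$$
Fix $i\ge\max\{2,n-2\}$. We compute $H_i$ of each summand.

*Level 0.* Write $I=I'+I''$, where $I'$ is generated by variables and $I''$ by monomials of degree at least $2$ in the other variables. Then $P$ is the tensor product of the minimal resolutions of $S/I'$ and $S/I''$. So $P^{\le0}$ is the Koszul resolution of $S/I'$, and has no homology in positive degrees.

*Level 1.* All basis elements of $P_{i+1}$ have level at most $1$. So $H_i(P)=0$ implies $H_i(P^{\le1})=0$. Since also $H_{i-1}(P^{\le0})=0$, the long exact sequence gives $H_i(P^{\le1}/P^{\le0})=0$.

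*Higher levels.* These do not occur in $P_{i+1}$. They occur in $P_i$ only if $i=n-2$, and then only at level $2$, with basis elements of degree $[n]$.

This proves $\operatorname{ld}\Delta\le\max\{1,n-2\}$. For $n\ge4$, it also identifies $H_{n-2}(\operatorname{lin}P)$, by Proposition 2, with the kernel of
$$(\pi_{\emptyset,\{j\}}\otimes x_j)_j:\ h_{n-3}(\emptyset)\otimes S\longrightarrow\bigoplus_jh_{n-3}(\{j\})\otimes S.$$
That kernel is $\bigl(\bigcap_j\ker\pi_{\emptyset,\{j\}}\bigr)\otimes S$.

For $W=G^c$, let $\Delta_W=\Delta\cap2^W$. Since $\varepsilon(j,\sigma)\varepsilon(j,\sigma^c)=(-1)^{j-1}$, the map
$$\sigma\mapsto(-1)^{\sum_{k\in\sigma}(k-1)}(\sigma^c)^*$$
identifies $C(G)$ with the cochain complex of the pair $(2^W,\Delta_W)$. It sends degree $q$ to degree $n-q-1$ and turns each $\pi$ into restriction. For $|G|\le1$ we therefore have, naturally,
$$h_{n-3}(G)\cong H^2(2^W,\Delta_W)\cong H^1(\Delta_W).$$
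Dualizing, we find that $\operatorname{ld}\Delta=n-2$ if and only if the map
$$\bigoplus_jH_1(\Delta_{[n]\setminus j})\longrightarrow H_1(\Delta)\tag{6}$$
is not surjective.

For an $n$-gon, the source of (6) is zero and the target is $K$. Conversely, $H_1(\Delta)$ is spanned by the chordless cycles of the $1$-skeleton, because a chord splits a cycle into two shorter ones. If (6) is not surjective, some chordless cycle must pass through all $n$ vertices. The $1$-skeleton is then an $n$-cycle. It contains no triangle because $n\ge4$, so $\Delta$ is an $n$-gon. This completes the proof of the theorem. ∎

**Remark.** The two other bounds in the introduction of [OY] follow as well. Let $\delta$ be the least degree of a generator of $I\neq0$. If $\delta=1$, then $\Delta$ is not an $n$-gon, so (c) gives $\operatorname{ld}\Delta\le\max\{1,n-3\}$. In general, the basis elements of $P_k$, $k\ge1$, have degrees between $\delta+k-1$ and $n$. For $i\ge\max\{2,n-\delta+1\}$, this forces $P_{i+1}=0$ and makes $P_i\to P_{i-1}$ linear and injective. Hence $\operatorname{ld}\Delta\le\max\{1,n-\delta\}$.
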